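\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\fp}{f_{prim}}
\newcommand{\fs}{f_{simp}}
\newcommand{\ff}{f_{fill}}
\newcommand{\dpr}{d_{prim}}
\newcommand{\dsi}{d_{simp}}
\newcommand{\dfi}{d_{fill}}

\begin{document}

\title[The non-filling index function for a free group]{The non-filling index function for a free group, and paths of length three in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of the lower bounds of Gupta and Kapovich for the primitivity, simplicity and non-filling indexes in a free group. The worst-case bound comes from one explicit product of powers, and the bound for random elements from an elementary count. A further short argument improves both bounds to $c(n/\log n)^{1/3}$.
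\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott~\cite{Sc}, a closed geodesic on a compact hyperbolic surface has a simple lift to some finite cover. Patel~\cite{Pa} bounded the degree of the cover linearly in the length of the geodesic. In order to bound such degrees from below, Gupta and Kapovich~\cite{GK} studied the analogous problem for free groups.

Fix $N\ge 2$, and let $F_N$ be free with basis $A=\{a_1,\dots,a_N\}$. A nontrivial element of a free group is \emph{primitive} if it is a member of a basis, \emph{simple} if a proper free factor contains it, and \emph{non-filling} if it lies in a vertex group of a nontrivial splitting over a trivial or maximal cyclic subgroup (Definition~\ref{d:fill}). For $1\ne g\in F_N$, let $\dpr(g)$, $\dsi(g)$ and $\dfi(g)$ be the least index of a subgroup of $F_N$ which contains $g$ as a primitive, simple or non-filling element, respectively. Let $\fp(n)$, $\fs(n)$ and $\ff(n)$ be the maxima of these indexes over the nontrivial elements of length at most $n$ that are not proper powers. In rank at least two, primitive elements are simple and simple elements are non-filling. Hence $\dpr\ge\dsi\ge\dfi$, and lower bounds need only be proved for $\dfi$.

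We first reprove the main worst-case bound, \cite[Theorem~1.1]{GK}.

\begin{thm}\label{t:A}
For all sufficiently large $n$,
\[
\fp(n)\ge\fs(n)\ge\ff(n)\ge\frac{\log n}{2\log\log n}.
\]
\end{thm}

The second result concerns a word $w_n$ chosen uniformly among the reduced words of length $n$ in $F_N$.

\begin{thm}\label{t:B}
With probability $1-O(e^{-n^{1/3}})$,
\[
\dsi(w_n)\ge\dfi(w_n)\ge\frac{\log n}{2\log(2N-1)}.
\]
\end{thm}

This contains \cite[Theorem~1.2]{GK}, which gives $\dsi(w_n)\ge c\log^{1/3}n$ and $\dfi(w_n)\ge c\log^{1/5}n$ with failure probability $O(D_1^{-n^{D_2}})$ for some $D_1>1$ and $0<D_2<1$.

The proofs in~\cite{GK} rewrite loops in a $d$-fold cover of the rose in the basis dual to a maximal tree. For each cover they construct a word of length $O(d^5)$ which, read from any vertex, forces every reduced word of length three in that basis to appear. A filling criterion of Cashen and Manning~\cite{CM} is then applied. The worst-case bound follows by concatenating these words over all covers, and the random bound from a large deviation theorem for subwords.

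Two observations make these constructions unnecessary. First, no basis of the subgroup is needed: a cyclically reduced loop is filling once it contains every reduced path of length three \emph{in the cover itself}. Second, a $d!$-th power closes up in every cover of degree at most $d$. Thus in a product of such powers every factor is read from the base vertex, and it is enough to multiply together the $d!$-th powers of short words. Theorems~\ref{t:A} and~\ref{t:B} use no outside result beyond the existence of the Bass--Serre tree.

With one textbook fact about Markov chains, the same method gives polynomial bounds.

\begin{thm}\label{t:C}
There is $c=c(N)>0$ such that $\dfi(w_n)\ge c(n/\log n)^{1/3}$ with probability $1-O(e^{-n^{1/3}})$. Consequently, for all sufficiently large $n$,
\[
\fp(n)\ge\fs(n)\ge\ff(n)\ge c\,(n/\log n)^{1/3}.
\]
\end{thm}

As far as we know, Theorem~\ref{t:C} is new. In the appendix to~\cite{GK}, Bou-Rabee obtained lower bounds for $\fp$ from residual finiteness growth. Those bounds, including the one conditional on Babai's conjecture, are of the form $n^{o(1)}$. Kapovich and Simon~\cite{KS} showed that $\dpr(a_1^na_2^n)$ in $F_2$ is asymptotic to $\log n$ along $n=\operatorname{lcm}(1,\dots,i)$, while $\dsi(a_1^na_2^n)=2$. For simple lifts on surfaces, Gaster~\cite{Ga} proved a linear lower bound, and Aougab and Gaster~\cite{AG} proved bounds of order $n/\log n$ for random curves. These results do not bound $\dfi$ from below.

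Several of our ingredients come from earlier work. The filling criterion, Proposition~\ref{p:fill}, is due to Cashen and Manning for the rose. For covers it is a special case of a theorem of Guirardel and Levitt \cite[Theorem~3.1 and Remark~3.2]{GL}. We prove it in full by a shortened form of their argument. The two-colouring and the farthest mixed vertex are theirs, but we colour translates of an axis instead of rays, and so need neither ends nor a map between the two trees. Positive words are used to prevent cancellation in Baryshnikov's lemma \cite[Lemma~5.1]{GK}, and exponents divisible by all small integers are used in~\cite{KS}. Passing to the middle of a random word is a device found in both \cite{CM} and~\cite{GK}. The union bound over covers and the return time argument follow the construction of universal traversal sequences by Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{AKLLR}.

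\section{Preliminaries}

\subsection{Covers and paths}
Let $X$ be the Cayley tree of $F_N$ with respect to $A$. For a subgroup $H\le F_N$ of finite index, $\Gamma_H=H\backslash X$ is a connected cover of the $N$-rose. Its vertices are the cosets $Hg$, and its base vertex is $H$. A word can be read from any vertex along a unique path, and the path is reduced exactly when the word is. A \emph{$3$-path} is a reduced path with three edges. A word is \emph{positive} if all its letters lie in $A$.

\begin{lem}\label{l:join}
Let $[F_N:H]\le d$, and let $\alpha,\beta$ be nontrivial reduced paths in $\Gamma_H$. Then $\alpha\delta\beta$ is a reduced path for some path $\delta$ of length at most $d+1$.
\end{lem}

\begin{proof}
Each letter of $A$ permutes the finite set of vertices, so its inverse acts as one of its positive powers. Hence any vertex can be joined to any other by a path with positive label, and a shortest such path has length at most $d-1$. As $N\ge2$, there are $a,b\in A$ such that the label of $\alpha$ does not end with $a^{-1}$ and the label of $\beta$ does not begin with $b^{-1}$. Let $\delta$ consist of the $a$-edge leaving the end of $\alpha$, then a shortest positive path, then the $b$-edge entering the start of $\beta$.
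\end{proof}

\subsection{Non-filling elements}

\begin{df}\label{d:fill}
A nontrivial element $w$ of a free group $H$ is \emph{non-filling} in $H$ if $w\in K$ for some decomposition
\[
H=K\ast_C L\quad(K\ne C\ne L)\qquad\text{or}\qquad H=\langle K,t\mid t^{-1}Ct=C'\rangle,
\]
where $C$ is trivial or maximal cyclic. Otherwise $w$ is \emph{filling} in $H$.
\end{df}

The Bass--Serre tree $T$ of such a decomposition~\cite{Se} has a vertex $p$ fixed by $w$ and an edge $e$ with stabilizer $C$. It has no vertex of degree one, and each of its edges has an endpoint in $Hp$. Therefore each of the two sides of $e$ contains infinitely many points of $Hp$.

Any $1\ne w\in F_N$ can be written as $g^k$, where $g$ is not a proper power and $|g|\le|w|$. If $g\in K$ then $w\in K$, so $\dfi(w)\le\dfi(g)$. Thus, whether or not $w$ is a proper power,
\begin{equation}\label{e:root}
\ff(n)\ge\dfi(w)\qquad\text{whenever }1\le|w|\le n.
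\end{equation}

\section{Filling elements and finite covers}

\begin{prop}\label{p:fill}
Let $H\le F_N$ have finite index and let $1\ne w\in H$. Suppose that the cyclic reduction of the loop in $\Gamma_H$ labelled $w$ at the base vertex contains every $3$-path of $\Gamma_H$. Then $w$ is filling in $H$.
\end{prop}

\begin{proof}
Suppose not, and take $T,p,e,C$ as above. Colour one side of $e$ red and the other blue. Let $\ell\subset X$ be the axis of $w$, and for each vertex $v$ of $X$ put
\[
P_v=\{hp:\ h\in H,\ v\in h\ell\}\subset T.
\]
Then $P_{gv}=gP_v$ for $g\in H$. Each $P_v$ is finite, because the $h$ with $v\in h\ell$ form finitely many cosets $h\langle w\rangle$, and $wp=p$.

By hypothesis, every segment of length three in $X$ lies in an $H$-translate of $\ell$. So $P_v\cap P_{v'}\ne\emptyset$ whenever $v,v'$ are at distance at most three. Call $v$ \emph{red} or \emph{blue} if all of $P_v$ has that colour, and \emph{mixed} otherwise. It follows that
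\begin{equation}\tag{$*$}
\text{unmixed vertices at distance at most three have the same colour.}
\end{equation}
Since $C$ is cyclic or trivial, it preserves a line $Y\subset X$.

\smallskip
\emph{Step 1. The mixed vertices lie within bounded distance of $Y$.}
Let $v_1,\dots,v_k$ represent the $H$-orbits of vertices of $X$. If $gv_i$ is mixed, with $g\in H$, then the edge $g^{-1}e$ separates two points of the finite set $P_{v_i}$. This leaves finitely many possibilities for $g^{-1}e$, and hence for the coset $Cg$. So the mixed vertices lie in finitely many $C$-orbits, and the distance to $Y$ is constant on each orbit.

\smallskip
\emph{Step 2. No vertex outside $Y$ is mixed.}
Otherwise, let $v\notin Y$ be a mixed vertex farthest from $Y$. All but one of its neighbours are farther from $Y$. These neighbours are unmixed, so by $(*)$ they share a colour, say red. Every line $h\ell$ through $v$ passes through one of them, so $hp$ is red. Thus $v$ is red, a contradiction.

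\smallskip
\emph{Step 3.}
By Step~2 and $(*)$, all vertices in a component of $X\setminus Y$ have the same colour. Every vertex of $Y$ has a neighbour outside $Y$, and two such neighbours of equal or adjacent vertices of $Y$ are at distance at most three. Hence all vertices outside $Y$ have the same colour, say red. So $hp$ is red unless $h\ell=Y$. The blue points of $Hp$ therefore all lie in the finite set $P_y$, for any fixed vertex $y\in Y$. But there are infinitely many of them, a contradiction.
\end{proof}

\section{An explicit lower bound for the non-filling index function}

\begin{proof}[Proof of Theorem~\ref{t:A}]
For $d\ge1$, let $U_d$ be the set of reduced words of length at most $d+6$ whose first and last letters lie in $A$. Multiplying in any order, put
\[
z_d=\prod_{u\in U_d}u^{d!}.
\]
No cancellation occurs in this product, and $z_d$ is cyclically reduced.

Let $[F_N:H]\le d$. A $d!$-th power fixes every vertex of $\Gamma_H$. Hence $z_d\in H$, and in the loop labelled $z_d$ each factor $u^{d!}$ is read from the base vertex. Now let $\beta$ be a $3$-path. By Lemma~\ref{l:join}, the $a_1$-edge leaving the base vertex extends to a reduced path of length at most $d+5$ ending with $\beta$. Adding one suitable positive edge gives a reduced path with label in $U_d$. So the loop labelled $z_d$ contains $\beta$, and $z_d$ is filling in $H$ by Proposition~\ref{p:fill}. This shows that $\dfi(z_d)>d$.

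For large $d$ we have $|z_d|\le(d+6)(2N)^{d+7}\,d!\le d^{2d}$. Given a large $n$, take $d=\lfloor\log n/(2\log\log n)\rfloor$. Then $|z_d|\le(\log n)^{2d}\le n$, and \eqref{e:root} gives $\ff(n)\ge d+1$.
\end{proof}

\section{The non-filling index of a random element}

Put $\lambda=2N-1$ and $m=\lfloor n/4\rfloor$, where $n\ge 20$. We generate $w_n$ one letter at a time, each letter after the first being uniform among the $\lambda$ letters that do not cancel its predecessor. The \emph{middle} of a word or path of length $n$ is what remains when $m$ letters or edges are deleted from each end.

For a subgroup $H$ of finite index and a $3$-path $\beta$ in $\Gamma_H$, read $w_n$ from the base vertex, whether or not the resulting path closes up. Consider the probability that the middle of this path does not contain $\beta$. Let $\theta(n,d)$ be the maximum of this probability over all pairs $(H,\beta)$ with $[F_N:H]\le d$.

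\begin{lem}\label{l:union}
For every $d\ge1$,
\[
\Pr\bigl(\dfi(w_n)\le d\bigr)\le\lambda^{-m}+8N^3d^{Nd+1}\,\theta(n,d).
\]
\end{lem}

\begin{proof}
The middle of $w_n$ survives cyclic reduction unless the last $m$ letters spell the inverse of the first $m$. This has probability at most $\lambda^{-m}$. If the middle survives and $\dfi(w_n)\le d$, then by Proposition~\ref{p:fill} the middle misses $\beta$ for some pair $(H,\beta)$ as above. Each $H$ is the stabilizer of $1$ in an action of $F_N$ on $\{1,\dots,d\}$, so there are at most $(d!)^N\le d^{Nd}$ choices of $H$. For each of them there are at most $2N\lambda^2d\le8N^3d$ choices of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Fix $(H,\beta)$ with $[F_N:H]\le d$. In the middle of the path, mark off $\lfloor m/(d+4)\rfloor$ consecutive blocks of $d+4$ edges. Whatever precedes a block, Lemma~\ref{l:join} gives a continuation of length at most $d+4$ containing $\beta$. The random path follows it with conditional probability at least $\lambda^{-d-4}$. Hence
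\[
\theta(n,d)\le\bigl(1-\lambda^{-d-4}\bigr)^{\lfloor m/(d+4)\rfloor}.
\]
Take $d=\lfloor\log n/(2\log\lambda)\rfloor$, so that $\lambda^d\le\sqrt n$. For large $n$ we get $\theta(n,d)\le\exp(-n^{2/5})$, while $8N^3d^{Nd+1}\le\exp(\log^2n)$. By Lemma~\ref{l:union}, $\dfi(w_n)\ge d+1$ with probability $1-O(e^{-n^{1/3}})$.
\end{proof}

\section{A polynomial lower bound}

Only the estimate for $\theta$ has to be improved. We use the following standard fact \cite[Theorem~1.7.7]{No}: in an irreducible finite Markov chain with stationary distribution $\pi$, the expected return time to a state $\alpha$ is $1/\pi(\alpha)$.

\begin{lem}\label{l:hit}
Let $B=160N^4d^2$. Then $\theta(n,d)\le2^{-\lfloor m/B\rfloor}$.
\end{lem}

\begin{proof}
Fix $H$ with $[F_N:H]\le d$, and let $\Omega$ be the set of $3$-paths in $\Gamma_H$. The last three edges of the random path form a Markov chain on $\Omega$. Every state has $\lambda$ successors and $\lambda$ predecessors, and each transition has probability $1/\lambda$, so the uniform distribution is stationary. By Lemma~\ref{l:join}, any state leads to any other in at most $d+4$ transitions. In particular the chain is irreducible, and all expected return times equal $|\Omega|$.

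Let $E(\alpha,\beta)$ be the expected time to reach $\beta$ from $\alpha$, with $E(\alpha,\alpha)=0$. If $\alpha'$ is a successor of $\alpha$, then conditioning on the first step gives $|\Omega|\ge E(\alpha',\alpha)/\lambda$. For arbitrary $\alpha$ and $\beta$, take a sequence of at most $d+4$ transitions from $\beta$ to $\alpha$, and apply this inequality backwards along it. Since $E$ satisfies the triangle inequality,
\[
E(\alpha,\beta)\le(d+4)\,\lambda\,|\Omega|\le5d\cdot2N\cdot8N^3d=B/2.
\]
By Markov's inequality, from any state the chain visits $\beta$ within $B$ steps with probability at least $1/2$. After its first three edges the middle has at least $m$ further edges, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Define $c>0$ by $800N^4(N+2)c^3=\log2$. For large $n$ put $d=\lfloor c(n/\log n)^{1/3}\rfloor$, so that $1\le d\le n$. Since $m\ge n/5$ and $n\ge c^{-3}d^3\log n$,
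\[
\frac mB\ge\frac{d\log n}{800N^4c^3}=(N+2)\,d\log_2n.
\]
Lemma~\ref{l:hit} gives $\theta(n,d)\le2n^{-(N+2)d}$. By Lemma~\ref{l:union},
\[
\Pr\bigl(\dfi(w_n)\le d\bigr)\le\lambda^{-m}+16N^3n^{-d}=O(e^{-n^{1/3}}).
\]
This proves the first assertion. In particular, for large $n$ some word of length $n$ has non-filling index at least $d+1$, and the second assertion follows from~\eqref{e:root}.
\end{proof}

\end{document}
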